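# The Quantum Drinfeld–Sokolov Reduction for Matrices of Complex Size

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** In this paper we construct the BRST complex of the quantum Drinfeld–Sokolov reduction for the Lie algebra $gl(\lambda)$ and compute its cohomology. For every complex $\lambda$ and every level $k$, the cohomology is concentrated in degree zero and equals the vertex algebra $W_{1+\infty}[\lambda]$ (see 0.7).

**0.2.** The Lie algebra $gl(\lambda)$ was introduced by Feigin [1]. It is the commutator Lie algebra of
$$U(sl_2)\Big/\Big(ef+fe+\tfrac12h^2-\tfrac12(\lambda^2-1)\Big).$$
For $\lambda=n\in\mathbb Z_{>0}$ it has $gl_n$ as a quotient. The eigenvalues of $\operatorname{ad}h$ define a triangular decomposition $\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$, and every eigenspace is infinite-dimensional. In physics the traceless part of $gl(\lambda)$ is called the higher spin algebra $hs[\lambda]$.

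**0.3.** Feigin and Frenkel [2] obtained the $W$-algebra of $gl_n$ as the BRST cohomology of the affine vertex algebra. For $gl(\lambda)$ the *classical* reduction was carried out by Khesin and Malikov [3], who proved a conjecture of Feigin and Roger: the result is the Gelfand–Dickey bracket on pseudodifferential symbols of order $\lambda$.

The *quantum* reduction of $hs[\lambda]$ is expected to be $W_\infty[\lambda]$, and the same is expected in the even spin case [4, 5]. The expected answers have been constructed by other means, namely by the Miura transformation [7] and by solving the Jacobi identities [8, 9]. Riesen [10] has related the classical reduction to the center of an affine vertex algebra in Deligne's category. To our knowledge, the quantum reduction itself has not been defined. We solve the problem of defining it and computing it.

**0.4.** The definition from [2] cannot be repeated literally, for two reasons.

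First, the BRST current $Q$ must satisfy $Q_{(0)}b(x)=x+(\text{ghosts})$ for all $x\in\mathfrak n_+$. An element of the ordinary tensor product of the affine and ghost vertex algebras involves only finitely many currents, so it cannot have this property. Infinite sums must be admitted.

Second, products of such sums contain traces over $\mathfrak n_+$. Already $\operatorname{tr}_{\mathfrak n_+}(\operatorname{ad}h)^2$ diverges on every eigenspace.

**0.5.** In Ch. 1 we describe the infinite sums that we admit and assign values to them. The trace on $gl(\lambda)$ was defined in [3], following Bernstein, by summing $n$ diagonal entries and replacing $n$ by $\lambda$. We extend this rule to piecewise polynomial functions of any number of indices. Constructions of a similar kind underlie Deligne's categories [14] and the Delannoy category [15].

**0.6.** In Ch. 2 we construct the complex and compute its cohomology. The two steps of the computation are those of de Boer and Tjin [11] (see also [12, Ch. 15]). However, vanishing for each $gl_n$ does not imply vanishing for $gl(\lambda)$, since a primitive of an admissible sum need not be admissible. We therefore use explicit homotopies that preserve our class of sums. To name the resulting algebra we use the generators of Arakawa and Molev [13]. Ch. 3 treats the orthogonal and symplectic series.

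**0.7.** The results are as follows. For all $k,\lambda\in\mathbb C$, including integral $\lambda$ and the critical level $k=-\lambda$, we obtain a differential vertex superalgebra $C_\lambda$. It contains the affine vertex algebra of $gl(\lambda)$ of level $k$, the ghosts and the BRST current, and
$$H^i(C_\lambda)=0\quad(i\ne0),\qquad H^0(C_\lambda)=W_{1+\infty}[\lambda].$$
For $\lambda\notin\mathbb Z$ the cohomology classes are represented by weak limits of ordinary polynomials in the ghost-corrected currents of $gl(\lambda)$.

For the tensor module attached to two Young diagrams $\mu,\nu$, the reduction is again concentrated in degree zero and has the character
$$s_\mu(1,q,q^2,\dots)\,s_\nu(1,q,q^2,\dots)\prod_{s\ge1}(1-q^s)^{-s}.$$
This is the product of a wedge character and the vacuum character that appears in [6]. For the orthogonal and symplectic series the cohomology is freely generated by fields of weights $2,4,6,\dots$

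# Chapter 1. Sums of $\lambda$ Terms and the Lie Algebra $gl(\lambda)$

## 1. Regular Functions

**1.0.** Put $[n]=\{1,\dots,n\}$. We consider complex functions $g(n;i_1,\dots,i_m)$ defined for all large $n$ and all $i\in[n]^m$. Two functions are identified if they agree for all large $n$. The function $n$ is denoted by $t$. Multiplication by $t-\lambda$ is injective for every $\lambda\in\mathbb C$.

**Definition.** Put $i_0=0$ and $i_{m+1}=n+1$. The algebra $R_m$ of *regular functions* is generated by $t,i_1,\dots,i_m$ and the indicator functions of the inequalities
$$i_a-i_b\le r,\qquad 0\le a,b\le m+1,\quad r\in\mathbb Z.$$

Thus $R_0=\mathbb C[t]$, and Kronecker symbols are regular.

**1.1.** Fix $L\ge1$. Arrange $i_0,\dots,i_{m+1}$ in increasing order and consider the gaps between neighbors. An *$L$-cell* is specified by giving the order and, for each gap, either its value, if it is less than $L$, or the condition that it is at least $L$. Gaps of the second kind are called *free*.

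There are finitely many $L$-cells, and for large $n$ every nonempty cell has a free gap. A function is regular if and only if, for some $L$, it is a polynomial in $n,i_1,\dots,i_m$ on every $L$-cell.

**Lemma 1.** *If $g\in R_m$, then $\sum_{i_m=1}^n g\in R_{m-1}$.*

*Proof.* Let $g$ be polynomial on $L$-cells, and let $(i_1,\dots,i_{m-1})$ range over one $2L$-cell. Call $0,i_1,\dots,i_{m-1},n+1$ the marked points.

The values of $i_m$ at distance less than $L$ from a marked point form a finite list of expressions "marked point plus constant." This list, and the $L$-cell of $(i_1,\dots,i_m)$ for each entry, depend only on the chosen $2L$-cell. These values therefore contribute a polynomial.

The other values fill the intervals $[u+L,v-L]$, where $u<v$ are neighboring marked points with $v-u\ge2L$. On each such interval $g$ is a single polynomial, and its sum is polynomial in $u,v$ and the remaining variables. $\square$

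Reducing modulo $t-\lambda$, we obtain a summation over $\lambda$ values of an index. Repeated sums do not depend on the order of summation, because this is so for every $n$.

**Example.** For regular diagonal matrices $x,y$, the trace from 0.4 becomes
$$\sum_{i<j}(x_i-x_j)(y_i-y_j)=t\operatorname{tr}xy-\operatorname{tr}x\operatorname{tr}y .$$

**1.2.** An *end point* is an index of the form $a$ or $n+1-a$, where $a\ge1$ is fixed. The value of a regular function at a tuple of end points is a polynomial in $t$.

**Lemma 2.** *If all these values of $g\in R_m$ vanish at $t=\lambda$, then $g\in(t-\lambda)R_m$.*

*Proof.* On a cell, $g$ is a polynomial in $t$ and in all the free gaps but one. Giving these gaps arbitrary fixed integer values $\ge L$, we get a tuple of end points. Hence the polynomial vanishes identically at $t=\lambda$. $\square$

## 2. Band Matrices

**2.0.** Denote the matrix units by $\varepsilon_{ij}$. A *band tensor* of rank $m$ is a sequence
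$$\sum g(i_1,j_1,\dots,i_m,j_m)\,\varepsilon_{i_1j_1}\otimes\dots\otimes\varepsilon_{i_mj_m}\in gl_n^{\otimes m},$$
where $g\in R_{2m}$ vanishes unless all $|i_a-j_a|$ are less than some constant. Let $T_m$ be the $\mathbb C[t]$-module of band tensors, and put $T_m(\lambda)=T_m/(t-\lambda)T_m$.

By Lemma 1, $T_1$ is an associative algebra with a trace taking values in $\mathbb C[t]$. It contains the $sl_2$-triple
$$e=\sum i(n-i)\,\varepsilon_{i,i+1},\qquad h=\sum(n+1-2i)\,\varepsilon_{ii},\qquad f=\sum\varepsilon_{i+1,i},$$
for which $ef+fe+\frac12h^2=\frac12(t^2-1)$. This defines maps $gl(\lambda)^{\otimes m}\to T_m(\lambda)$.

These maps are injective. Indeed, $gl(\lambda)$ is spanned by the elements $P(h)e^r$ and $P(h)f^r$. Evaluate the entries of such an element at fixed $i,j$ and put $t=\lambda$. For $P\ne0$ we obtain one diagonal of a semi-infinite matrix, given by a nonzero polynomial in $i$. So $gl(\lambda)$ embeds in semi-infinite matrices, and the same evaluation is injective on its tensor powers.

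**2.1.** We show that for $\lambda\notin\mathbb Z$ the space $T_m(\lambda)$ lies in a completion of $gl(\lambda)^{\otimes m}$.

**Lemma 3.** *Let $\lambda\notin\mathbb Z$ and $g\in R_m$. If $\sum_i g(i)P(i)$ vanishes at $t=\lambda$ for every polynomial $P$, then $g\in(t-\lambda)R_m$.*

*Proof.* Let $m=1$. Modulo $t-\lambda$, the function $g$ is the sum of a polynomial $g_0(i)$ and a function supported at finitely many end points. The sum in question equals
$$G(\lambda)-G(0)+\sum_{z\in Z}\gamma_zP(z),\qquad\text{where }\ G(x)-G(x-1)=g_0(x)P(x).$$
Here $Z$ is a finite subset of the disjoint union $\{1,2,\dots\}\sqcup\{\lambda,\lambda-1,\dots\}$.

Suppose $g_0\ne0$, and put $A(x)=g_0(x)\prod_{z\in Z}(x-z)$. Let $Y$ consist of $0$, $\lambda$, the roots of $A$, and these roots shifted by $-1$. Choose a polynomial $G$ that agrees, to order greater than $\deg A$, with $1$ at the points of $Y\cap(\lambda+\mathbb Z)$ and with $0$ at the other points of $Y$. Then $A$ divides $G(x)-G(x-1)$. For the corresponding $P$ the sum equals $1$, a contradiction. Hence $g_0=0$, and then all $\gamma_z=0$.

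Let $m>1$. By induction, $\sum_{i_m}g(i)P(i_m)$ is divisible by $t-\lambda$ for every $P$. Substitute end points for $i_1,\dots,i_{m-1}$ and apply the case $m=1$. The assertion now follows from Lemma 2. $\square$

**Proposition 1.** *For $\lambda\notin\mathbb Z$, the trace pairing embeds $T_m(\lambda)$ in $(gl(\lambda)^{\otimes m})^*$, and $gl(\lambda)^{\otimes m}$ is weakly dense in it.*

*Proof.* Suppose that a band tensor pairs to zero. Pair it with $x_1\otimes\dots\otimes x_m$, where each $x_a$ is $P_a(h)e^{r_a}$ or $P_a(h)f^{r_a}$. This selects one diagonal of the tensor, multiplies it by the entries of the powers of $e$ and $f$, and sums it against an arbitrary product of polynomials.

By Lemma 3, the product of the diagonal and these entries vanishes at all end points when $t=\lambda$. The entries themselves do not vanish there, since $\lambda\notin\mathbb Z$. By Lemma 2, each of the finitely many diagonals is divisible by $t-\lambda$. This proves injectivity.

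In particular the trace form on $gl(\lambda)^{\otimes m}$ is nondegenerate, which gives density. $\square$

# Chapter 2. The BRST Complex and Its Cohomology

## 1. The Complex of $gl_n$

**1.0.** Fix $k\in\mathbb C$. Let $\mathfrak n_+$, $\mathfrak n_-$ and $\mathfrak b_-$ be the strictly upper, strictly lower and lower triangular matrices in $gl_n$.

The vertex superalgebra $C_n$ is freely generated by even fields $E(x)$, $x\in gl_n$, and odd fields $b(x)$, $x\in\mathfrak n_+$, and $c(y)$, $y\in\mathfrak n_-$. The nontrivial operator products are
$$E(x)(z)E(y)(w)\sim\frac{k\operatorname{tr}xy+\operatorname{tr}x\operatorname{tr}y}{(z-w)^2}+\frac{E([x,y])(w)}{z-w},\qquad b(x)(z)c(y)(w)\sim\frac{\operatorname{tr}xy}{z-w}.$$
We extend $b$ and $c$ to $gl_n$ by means of the triangular projections, and write $E_{ij}=E(\varepsilon_{ij})$, $b_{ij}=b(\varepsilon_{ij})$, $c_{ij}=c(\varepsilon_{ji})$. The cohomological degrees of $E,b,c$ are $0,-1,1$. Put
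$$Q_0=\sum_{i<j}E_{ij}c_{ij}-\sum_{i<j<l}:c_{ij}c_{jl}b_{il}:\,,\qquad Q_1=c(f),\qquad Q=Q_0+Q_1,\tag1$$
$$J(x)=E(x)+\sum_{i<j}:b([x,\varepsilon_{ij}])\,c_{ij}:\,,\qquad J_{ij}=J(\varepsilon_{ij}).\tag2$$
Let $d_0,d_1,d$ be the zero modes of $Q_0,Q_1,Q$. Directly from (2),
$$d_1J(x)=c([f,x])\quad(x\in\mathfrak b_-),\qquad d_1c(y)=0.\tag3$$

**1.1.** We use the following standard facts, valid for every reductive Lie algebra and every level [11; 12, §§15.1–15.2].

(i) The operator product $Q(z)Q(w)$ has no singular part. Hence $d^2=0$ on every $C_n$-module.

(ii) For $x\in\mathfrak n_+$, the element $B(x):=d\,b(x)$ equals $J(x)+\operatorname{tr}(fx)\cdot1$.

(iii) The fields $J(x)$, $x\in\mathfrak b_-$, satisfy the relations of an affinization of $\mathfrak b_-$, and their brackets with the fields $c(y)$ are linear in $c$. The vertex subalgebra generated by these two sets of fields is preserved by $d_0$ and $d_1$.

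**1.2.** Fix $p,p'\ge0$ and put $M=(\mathbb C^n)^{\otimes p}\otimes(\mathbb C^{n*})^{\otimes p'}$. Let $C_n(M)$ be the $C_n$-module induced from $M$: the mode $E(x)_{(0)}$ acts on $M$ as $x$, and all other nonnegative modes of the generators act by zero. For $p=p'=0$ this is $C_n$ itself.

We use three gradings. In the table, $v_i$ and $v_i^*$ are the basis vectors of $\mathbb C^n$ and $\mathbb C^{n*}$.

| | $E_{ij}$ | $b_{ij}$ | $c_{ij}$ | $v_i$ | $v_i^*$ |
|---|---|---|---|---|---|
| weight | $1+i-j$ | $1+i-j$ | $j-i$ | $i-1$ | $n-i$ |
| depth | $i-j$ | $i-j$ | $j-i$ | $i-1$ | $n-i$ |
| energy | $1$ | $1/2$ | $1/2$ | $0$ | $0$ |

For $u_{(r)}v$ the depths of $u$ and $v$ add, while the weights and the energies add with the shift $-r-1$. The energy is nonnegative. The differential preserves the weight, $d_0$ preserves the depth, and $d_1$ raises the depth by $1$.

## 2. The Complex $C_\lambda$

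**2.0.** A *pattern* $\pi$ is a finite sequence of letters $E,b,c$, each with a mode number. Assigning two indices to each letter and $p+p'$ indices to a basis tensor $m\in M$, we get a vector
$$X_\pi(i)=x^1_{(r_1)}\cdots x^l_{(r_l)}\,m\in C_n(M).$$

**Definition.** A family $v(y)\in C_n(M)$, defined for large $n$ and $y\in[n]^s$, is *regular* if
$$v(y)=\sum_\pi\sum_i g_\pi(y,i)\,X_\pi(i),\tag4$$
where $\pi$ runs over a finite set of patterns independent of $n$, and the $g_\pi$ are regular functions. For $s=0$ we speak of regular vectors.

The vector $Q$ and the families $J_{ij}$ and $B(\varepsilon_{ij})$ are regular. The *size* of a pattern is three times the number of letters $E$ plus the number of letters $b,c$.

**Lemma 1.** (1) *Interchanging two neighboring modes in (4), with the usual sign, changes $v$ by a regular family made of patterns of smaller size.*

(2) *Every regular family can be written with negative modes only, without increasing the maximal size.*

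(3) *If $u(y)\in C_n$ and $v(y')\in C_n(M)$ are regular, then so is $u(y)_{(r)}v(y')$. It vanishes for $r$ greater than a bound independent of $n,y,y'$.*

*Proof.* The bracket of two modes of $E$ is a combination of one mode of $E$ and a scalar. The bracket of two ghost modes is a scalar. The coefficients are regular functions of the indices, as are the matrix entries of the action on $M$. Indices that no longer label a factor are summed out by Lemma 1 of Ch. 1. This proves (1), and (2) follows by moving nonnegative modes to the right.

For (3) it suffices to take $u=X_\pi(i)$, regarding $i$ as a parameter. We use induction on the length of $\pi$ and the identity
$$(x_{(a)}u')_{(r)}=\sum_{j\ge0}(-1)^j\binom aj\Big(x_{(a-j)}u'_{(r+j)}\mp(-1)^a\,u'_{(a+r-j)}x_{(j)}\Big).$$
The energy of a vector $X_\pi(i)$ depends only on $\pi$, and there are no vectors of negative energy. So the values of $j$ and $r$ that give a nonzero result on $v$ are bounded in terms of the patterns alone. $\square$

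**2.1. Definition.** For $\Delta\in\mathbb Z$, let $\mathcal C(M)_\Delta$ be the space of regular vectors having weight $\Delta$ for all large $n$. Put
$$\mathcal C(M)=\bigoplus_\Delta\mathcal C(M)_\Delta,\qquad C_\lambda(M)=\mathcal C(M)/(t-\lambda)\,\mathcal C(M).$$
For $p=p'=0$ we write $\mathcal C$ and $C_\lambda$.

By Lemma 1, $\mathcal C$ is a vertex superalgebra over $\mathbb C[t]$ and $\mathcal C(M)$ is a module over it, since the axioms hold for each $n$. The vector $Q$ lies in $\mathcal C_1$. Thus $C_\lambda$ is a vertex superalgebra with differential $d=Q_{(0)}$, and $C_\lambda(M)$ is a differential module.

For $x\in gl(\lambda)$, the elements $E(x),b(x),c(x)$ of $C_\lambda$ satisfy the relations of 1.0 with the trace of Ch. 1. The energy zero part of $C_\lambda(M)$ is the $gl(\lambda)$-module
$$M_\lambda=\langle v_1,v_2,\dots\rangle^{\otimes p}\otimes\langle v_n^*,v_{n-1}^*,\dots\rangle^{\otimes p'}.$$
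We call its basis tensors *end tensors*.

**2.2.** We now change generators. Let $U_+$ be the superspace of formal symbols $b(x)_{(-r)}$, $B(x)_{(-r)}$, where $x\in\mathfrak n_+$ and $r\ge1$. Let $U_-$ be the superspace of symbols $J(x)_{(-r)}$, $c(y)_{(-r)}$, where $x\in\mathfrak b_-$, $y\in\mathfrak n_-$ and $r\ge1$. Put
$$S_-=\operatorname{Sym}(U_-)\otimes M,\qquad S=\operatorname{Sym}(U_+)\otimes S_- .$$
Regular elements of $S$ are defined as in (4), with the letters $b,B,J,c$.

For a monomial $P$, let $\operatorname{sym}P$ be the average, with signs, of the products of the corresponding operators in all orders. Define
$$\Phi:S\to C_n(M),\qquad\Phi(P\otimes P'\otimes m)=\operatorname{sym}(P)\operatorname{sym}(P')\,m .$$

**Lemma 2.** *The map $\Phi$ is a weight-preserving isomorphism, and it induces a bijection between regular elements.*

*Proof.* Filter $C_n(M)$ by size. By the Poincaré–Birkhoff–Witt theorem, the associated graded space is $S$, with $E_{ij}$ read as $J_{ij}$ for $i\ge j$ and as $B(\varepsilon_{ij})$ for $i<j$. By (2) and (ii), a mode of $J$ or $B$ differs from the corresponding mode of $E$ by terms of size at most $2$. Hence $\operatorname{gr}\Phi$ is the identity, and $\Phi$ is an isomorphism. It preserves regularity by Lemma 1.

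Conversely, let $v$ be regular and written with negative modes and patterns of size at most $\ell$. Reading the same expression in $S$ gives a regular element $\bar v$. Expand $\Phi(\bar v)$ by (2) and (ii). The ghost modes that contribute are bounded by energy, uniformly in $n$. By Lemma 1 (1) and (2), the difference $v-\Phi(\bar v)$ can be written with patterns of size less than $\ell$. Induction on $\ell$ completes the proof. $\square$

**Remark.** The same proof applies to symmetrization in the original modes $E,b,c$. Together with the injectivity in 2.0 of Ch. 1, it shows that the currents $E(x)$, $x\in gl(\lambda)$, generate the universal affine vertex algebra of $gl(\lambda)$ inside $C_\lambda$.

## 3. The Vanishing Theorem

**3.0.** Put $F_s=J(f^{s-1})$ for $s\ge1$. This is a regular vector of weight $s$ and depth $s-1$. The negative modes of the $F_s$ commute, by (iii). A *standard vector* is a monomial in the modes $F_{s,(-r)}$, $r\ge1$, applied to an end tensor. The *leading term* of a vector is its component of greatest depth.

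Let $\mathcal S_-\subset\mathcal S$ be the spaces of finite sums of regular elements of fixed weights in $S_-\subset S$. By Lemma 2 we identify $\mathcal S$ with $\mathcal C(M)$.

**Theorem 1.** *We have $H^i(\mathcal C(M))=0$ for $i\ne0$, and $H^0(\mathcal C(M))$ is the space of degree zero cocycles in $\mathcal S_-$. Every standard vector is the leading term of such a cocycle of the same weight. Any choice of these cocycles, one for each standard vector, is a basis of $H^0(\mathcal C(M))$ over $\mathbb C[t]$.*

The proof occupies 3.1–3.4.

**3.1. Lemma 3.** *The space $\mathcal S_-$ is a subcomplex, and its inclusion in $\mathcal S$ is a quasi-isomorphism.*

*Proof.* By (iii), $\Phi(S_-)$ is a module over the vertex algebra generated by $J(\mathfrak b_-)$ and $c(\mathfrak n_-)$, and it is generated by $M$. For $m\in M$ we have
$$d_0m=\sum_{i<j}c_{ij,(-1)}\,\varepsilon_{ij}m,\qquad d_1m=0 .$$
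So $\Phi(S_-)$ is preserved by $d_0$ and $d_1$. Denote the resulting differential on $S_-$ by $d_-$.

We have $[d,b(x)_{(r)}]=B(x)_{(r)}$ and $[d,B(x)_{(r)}]=0$. Symmetrization commutes with any derivation that is linear on generators. Therefore
$$\Phi^{-1}d\,\Phi=d_+\otimes1+1\otimes d_-,$$
where $d_+$ is the odd derivation $b\mapsto B$ of $\operatorname{Sym}(U_+)$.

Let $\eta_+$ be the odd derivation $B\mapsto b$, $b\mapsto0$. It only changes letters in patterns, so it preserves regularity, and it preserves the weight. The operator $d\eta_++\eta_+d$ multiplies by the degree in $U_+$. The components of a regular element with respect to this degree are regular, since the degree is determined by the pattern. Hence the summands of positive degree are contractible. $\square$

**3.2.** From now on we fix a weight $\Delta$. Every generator of $U_-$ has positive weight, and its depth lies between $0$ and its weight. The factors of $M$ have nonnegative weight equal to their depth.

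Thus a monomial of weight $\Delta$ in $S_-$ has at most $\Delta$ factors from $U_-$, and all its factors have depth at most $\Delta$. The condition that a given factor has a given depth is expressed by a regular indicator function, and only finitely many such conditions occur. In particular, the depth components of an element of $(\mathcal S_-)_\Delta$ are regular.

**3.3.** We compute the cohomology of $d_1$. By (3), it acts on $S_-$ as the derivation induced by $\operatorname{ad}f:\mathfrak b_-\to\mathfrak n_-$. Define $\eta:\mathfrak n_-\to\mathfrak b_-$ and $\varpi:\mathfrak b_-\to\mathfrak b_-$ by
$$\eta(\varepsilon_{a+s,a})=\sum_{u=1}^a\varepsilon_{u+s-1,u},\qquad\varpi(\varepsilon_{ij})=\delta_{in}\,f^{\,i-j}.$$
We have $[f,\varepsilon_{a+s-1,a}]=\varepsilon_{a+s,a}-\varepsilon_{a+s-1,a-1}$, where units with an index outside $[n]$ are zero. The sums telescope, giving
$$\operatorname{ad}f\circ\eta=1,\qquad\eta\circ\operatorname{ad}f=1-\varpi .\tag5$$
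Moreover, $\varpi$ is a projector onto the span of the powers of $f$. On each fixed diagonal, the matrix entries of $\eta$ and $\varpi$ are regular functions.

**Lemma 4.** *The cohomology $H(\mathcal S_-,d_1)$ is a free $\mathbb C[t]$-module with the standard vectors as a basis.*

*Proof.* Extend $\eta$ to the odd derivation of $S_-$ that sends $c(y)_{(-r)}$ to $J(\eta y)_{(-r)}$ and kills the symbols $J$ and $M$. It preserves the weight. By 3.2 only finitely many diagonals occur in weight $\Delta$, so it preserves $(\mathcal S_-)_\Delta$.

By (5), $D=d_1\eta+\eta d_1$ is the derivation extending a projector of $U_-$ whose kernel is spanned by the $F_{s,(-r)}$. In weight $\Delta$ it is therefore diagonalizable, with eigenvalues in $\{0,1,\dots,\Delta\}$. Its spectral projectors are polynomials in $D$ independent of $n$, so they preserve regularity. They commute with $d_1$ and $\eta$, and the eigenspaces with nonzero eigenvalue are contractible. The cohomology is thus the space of regular elements of $\ker D$.

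For $n>\Delta$, the standard vectors of weight $\Delta$ form a basis of $\ker D$ in that weight. They are regular. Conversely, expand a regular element of $\ker D$ in this basis. The coefficient of a standard vector equals the coefficient of the monomial obtained from it by replacing each $F_s$ by $J_{s1}$. This is a finite sum of values of regular functions at end points, and hence a polynomial in $t$. $\square$

**3.4.** Filter $(\mathcal S_-)_\Delta$ by upper bounds for the difference between depth and cohomological degree. By 3.2 this filtration is finite and comes from a grading of $(\mathcal S_-)_\Delta$. The operator $d_1$ preserves the difference and $d_0$ lowers it by $1$. So the associated graded complex is $((\mathcal S_-)_\Delta,d_1)$.

By Lemma 4 its cohomology lies in degree zero. Hence $H^i(\mathcal S_-,d)=0$ for $i\ne0$, and passage to leading terms identifies $\operatorname{gr}H^0$ with the module of Lemma 4. There are no elements of negative degree in $\mathcal S_-$, so $H^0$ is the space of degree zero cocycles. Together with Lemma 3, this proves Theorem 1. $\square$

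**3.5. Corollary 1.** *For all $k,\lambda\in\mathbb C$,*
$$H^i(C_\lambda(M))=0\quad(i\ne0),\qquad H^0(C_\lambda(M))=H^0(\mathcal C(M))/(t-\lambda).$$
*For $\mu\vdash p$ and $\nu\vdash p'$, the multiplicity space in $H^0(C_\lambda(M))$ of the corresponding representation of $\mathfrak S_p\times\mathfrak S_{p'}$ has the weight character*
$$s_\mu(1,q,q^2,\dots)\,s_\nu(1,q,q^2,\dots)\prod_{s\ge1}(1-q^s)^{-s}.$$

*Proof.* The sequence of complexes
$$0\to\mathcal C(M)\xrightarrow{\,t-\lambda\,}\mathcal C(M)\to C_\lambda(M)\to0$$
is exact. By Theorem 1, $t-\lambda$ is injective on cohomology, and the first assertion follows.

All our constructions commute with permutations of the tensor factors of $M$. So, as a graded representation, $H^0(C_\lambda(M))$ is isomorphic to $\mathbb C[F_{s,(-r)}]\otimes M_\lambda$. The variable $F_{s,(-r)}$ has weight $s+r-1$, so there are $w$ variables of weight $w$. The character now follows from Schur–Weyl duality. $\square$

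## 4. Identification with $W_{1+\infty}[\lambda]$

**4.0.** Let $p=p'=0$ and $\alpha=k+n-1$. Consider the $n\times n$ matrix with entries $\delta_{ij}\,\alpha\partial+J_{ij,(-1)}$ for $i\ge j$, with $-1$ on the first superdiagonal, and with zeros above it. Write its column determinant as
$$(\alpha\partial)^n+W_1(\alpha\partial)^{n-1}+\dots+W_n .$$
By [13, Theorem 2.1 and Corollary 2.2], the $W_s$ are cocycles that freely generate $W^k(gl_n)=H^0(C_n)$. The Miura map takes this determinant to $(\alpha\partial+J_{11})\cdots(\alpha\partial+J_{nn})$.

The level of the scalar matrices in [13] differs from ours. This affects neither $d$ nor the action of negative modes, so the result applies unchanged.

**Lemma 5.** *For fixed $s$, the sequence $W_s$ is an element of $\mathcal S_-$ of weight $s$ with leading term $F_s$.*

*Proof.* The determinant is a sum over the partitions of $[n]$ into intervals $[a,a']$. Each term is the ordered product of the factors $\delta_{aa'}\,\alpha\partial+J_{a'a,(-1)}$. Moving every $\partial$ to the right gives
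$$W_s=\sum\ \prod_{l=1}^m\alpha^{r_l}\binom{a_l-1-w_1-\dots-w_{l-1}}{r_l}\ :\partial^{r_1}J_{a_1'a_1}\cdots\partial^{r_m}J_{a_m'a_m}:\,.$$
Here $w_l=a_l'-a_l+1+r_l$. The sum is taken over $m\ge1$, $r_l\ge0$ and $a_1\le a_1'<a_2\le\dots\le a_m'$ such that $\sum w_l=s$.

There are finitely many choices of $m$, $r_l$ and $a_l'-a_l$, and for each choice the coefficient is regular. The greatest depth is $s-1$, attained only for $m=1$, $r_1=0$. $\square$

**4.1. Theorem 2.** *For all $k,\lambda\in\mathbb C$, the cohomology of $C_\lambda$ is concentrated in degree zero and is freely generated by $W_1,W_2,\dots$, of weights $1,2,\dots$. Each structure constant of $W^k(gl_n)$ in the generators $W_s$ is a polynomial in $n$ for large $n$, and the corresponding structure constant of $H^0(C_\lambda)$ is the value of this polynomial at $n=\lambda$.*

*Proof.* Depth is additive. By Lemma 5, the leading term of an ordered monomial in the modes $W_{s,(-r)}$ applied to the vacuum is the corresponding standard vector. By Theorem 1 these monomials form a $\mathbb C[t]$-basis of the degree zero cocycles in $\mathcal S_-$.

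Expand $W_{s,(r)}W_{s'}$ in this basis. By the definition of $\mathcal C$, the resulting identity holds in $W^k(gl_n)$ for all large $n$, with $t=n$. By Corollary 1, the basis and the identity both specialize to $t=\lambda$. $\square$

The vertex algebra obtained by replacing $n$ by $\lambda$ in the operator products of the Miura generators is, up to rescaling of the generators, the algebra $W_{1+\infty}[\lambda]$ of [7]. Thus $H^0(C_\lambda)=W_{1+\infty}[\lambda]$.

**4.2. Remarks.**

1. The current $W_1=\sum_iE_{ii}$ has level $\lambda(k+\lambda)$. It commutes with $Q$, and its zero mode vanishes. If $\lambda(k+\lambda)\ne0$, then $C_\lambda$ is the tensor product of this Heisenberg algebra and its commutant. The commutant is the BRST complex of $hs[\lambda]$. Its cohomology is the commutant of $W_1$ in $W_{1+\infty}[\lambda]$, that is, $W_\infty[\lambda]$.

2. By 3.2, the symmetrized coefficients of an element of $\mathcal S_-$ are band tensors. Let $\lambda\notin\mathbb Z$. By Proposition 1 of Ch. 1, applied on each diagonal, the cocycles of Theorem 2 are weak limits of ordinary normally ordered polynomials in the currents $J(x)$, $x\in\mathfrak n_-\oplus\mathfrak h\subset gl(\lambda)$, and their derivatives.

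# Chapter 3. The Orthogonal and Symplectic Series

**1.0.** Let $N=2n$ or $N=2n+1$, and put $i'=N+1-i$. The involution
$$\theta(\varepsilon_{ij})=-(-1)^{i+j}\varepsilon_{j'i'}$$
of $gl_N$ preserves the trace form and every diagonal, and it fixes $e,h,f$. Its fixed subalgebra $\mathfrak g$ is $sp_{2n}$ or $so_{2n+1}$. We have $\theta(f^r)=(-1)^{r+1}f^r$. The corresponding fixed subalgebra of $gl(\lambda)$ is the even spin algebra considered in [3, 5].

Every index in $[N]$ has the form $a$ or $a'$ with $a\in[n]$, or is the middle index $n+1$ when $N$ is odd. Call a function of such indices *regular* if, for each choice of these forms, it is a regular function of the variables $a$. Lemma 1 of Ch. 1 remains true, and $\delta_{ij'}$ is now regular.

Functions that are regular in the old sense, with $N$ in place of $n$, remain regular. Indeed, the only new inequalities are those of the form $a'-b\le r$ and their negations. The inequality $a'-b\le r$ confines $(a,b)$ to finitely many pairs of end points.

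**1.1.** Take the BRST complex of $\mathfrak g$ for the form $k\operatorname{tr}xy$. In the notation of Ch. 2, replace $\varepsilon_{ij}$ everywhere by $\bar\varepsilon_{ij}=\frac12(\varepsilon_{ij}+\theta\varepsilon_{ij})$.

We have $\operatorname{tr}(\bar\varepsilon_{ji}x)=x_{ij}$ for $x\in\mathfrak g$. So $\sum_{i<j}\bar\varepsilon_{ij}\otimes\bar\varepsilon_{ji}$ is the canonical tensor of the two nilpotent subalgebras, and formulas (1) and (2) give the usual BRST current and corrected currents. Define $\mathcal C$ as before, put $t=N$, and set $C_\lambda=\mathcal C/(t-\lambda)\mathcal C$.

**Theorem 1.** *For each of the two series and all $k,\lambda\in\mathbb C$, the cohomology of $C_\lambda$ is concentrated in degree zero and is freely generated by fields of weights $2,4,6,\dots$. Its structure constants are the values at $N=\lambda$ of polynomials that give, for large $N$, the corresponding structure constants of the principal $W$-algebra of $\mathfrak g$.*

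*Proof.* The families $\bar\varepsilon_{ij}$ are linearly dependent, but definition (4) does not require independence. Their structure constants are regular. Hence Lemmas 1–3 and 3.2 of Ch. 2 hold with the same proofs.

In 3.3 of Ch. 2, replace $\eta$ and $\varpi$ by the restrictions to $\mathfrak g$ of
$$\tfrac12(\eta+\theta\eta\theta)\qquad\text{and}\qquad\tfrac12(\varpi+\theta\varpi\theta).$$
By 1.0 these are regular on each diagonal. They satisfy (5), because $\theta$ commutes with $\operatorname{ad}f$. The second operator is the average of two projectors with the same image, so it is a projector. Its image in $\mathfrak g$ is spanned by $f,f^3,f^5,\dots$.

Thus Lemma 4 of Ch. 2 holds with the generators $F_2,F_4,\dots$. The coefficients of standard vectors are extracted, as before, by the functionals $x\mapsto x_{s1}$. The arguments of 3.4 and 3.5 of Ch. 2 now apply without change.

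Choose cocycles $W_s\in\mathcal S_-$, for $s$ even, of weight $s$ and with leading terms $F_s$. The proof of Theorem 2 of Ch. 2 then gives free generation and the assertion about structure constants. $\square$
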